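\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{THM}{Theorem}
\renewcommand{\theTHM}{\Alph{THM}}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\Gb}{\overline{\mathcal G}}
\newcommand{\one}{\mathbf 1}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fI}{\mathfrak I}
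\newcommand{\fsl}{\mathfrak{sl}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\trdeg}{tr\,deg_{\mathbb C}}
\numberwithin{equation}{section}

\title[Unlikely intersections in arbitrary codimension]
{Unlikely intersections of foliations of arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every excess intersection of singular holomorphic foliations, of arbitrary
codimensions, on a complex projective manifold is accounted for by common factors, rational first
integrals and transversely homogeneous structures. In codimension one we determine the least
possible number of transversely affine foliations involved.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Cerveau \cite{Cer} showed that the members of a pencil of codimension one foliations on
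$\mathbb P^3$ are transversely affine unless the pencil comes from the plane. Barbosa and Pereira
\cite{BP} recast this as a statement on unlikely intersections. They consider $q+1$ codimension one
foliations on a projective manifold $X$, any $q$ of which meet in the same codimension $q$ foliation
$\G$, and the transcendence degree $\delta$ of the field $\C(X/\G)$ of rational first integrals of
$\G$. According to their main theorem \cite[Theorem B]{BP}, if $q\ge3$ and $\delta<q$ then at least
$q+1-\delta$ of the foliations are transversely projective, and the remaining ones come from a
variety of dimension $\delta$. More recently, Barbosa \cite{Bar} obtained transversely affine
structures for linear spaces of integrable $1$-forms of rank at least three.

All these results concern foliations of codimension one. Here we treat arbitrary finite families of
foliations, with no assumption on their codimensions or on their relative position.

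Let $\F_1,\dots,\F_m$ be foliations on $X$ with intersection $\G$. A \emph{relation} among them is
an identity $\omega_1+\dots+\omega_m=0$, where $\omega_i$ is a rational $1$-form vanishing along
$\F_i$. The relations form a $\C(X)$-vector space, whose dimension is the \emph{excess}
\[
   \codim\F_1+\dots+\codim\F_m-\codim\G .
\]
We write $\F\vee\cH$ for the smallest foliation containing $\F$ and $\cH$, and $\one$ for the
foliation with a single leaf. We call $\F$ and $\cH$ \emph{coprime} if $\F\vee\cH=\one$. This holds
for transverse foliations, and in particular for distinct foliations of codimension one. Finally, let
$\pi:X\dashrightarrow Y$ be the rational map with $\pi^*\C(Y)=\C(X/\G)$, and let $\Gb$ be the
foliation by its fibers.

There are two evident sources of relations: two members may lie in a common foliation other than
$\one$, and several members may lie in foliations pulled back from $Y$. For the member $\F_i$, both
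are recorded by the foliation
\begin{equation}\label{E:Ei}
   \E_i=(\F_i\vee\Gb)\cap\bigcap_{j\ne i}(\F_i\vee\F_j).
\end{equation}
Our main result says that the only other source is a finite dimensional Lie algebra. In its
statement, \emph{along $\E_i$} means that the Maurer--Cartan form is a rational form on the leaves of
$\E_i$, and \emph{virtually} means after a generically finite covering. See Subsection
\ref{SS:homog} for the definitions.

\begin{THM}\label{THM:main}
Let $\F_1,\dots,\F_m$, $m\ge2$, be arbitrary foliations on a projective manifold. There are
foliations $\cS_i$, with $\F_i\subset\cS_i\subset\E_i$, having the following properties.
\begin{enumerate}
\item The foliation $\cS_i$ is virtually transversely homogeneous along $\E_i$.
\item Every relation among $\F_1,\dots,\F_m$ is a relation among $\cS_1,\dots,\cS_m$. In
particular, the two families have the same excess.
\item If $\F_i$ contains $\bigcap_{j\ne i}\F_j$, then $\cS_i=\F_i$.
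\end{enumerate}
\end{THM}

When the $\F_i$ are pairwise coprime, $\E_i$ is the pull-back of a foliation on $Y$. This yields the
following extension of the theorem of Barbosa and Pereira.

\begin{THM}\label{THM:web}
Let $X$ be a projective manifold.
\begin{enumerate}
\item Let $\F_1,\dots,\F_{q+1}$, $q\ge2$, be foliations of codimension $r\ge1$, any $q$ of which
meet in the same foliation $\G$ of codimension $qr$. Put $\delta=\trdeg\C(X/\G)$. Then $\F_i$ is
virtually transversely homogeneous along $\pi^*\mathcal Y_i$ for some foliation $\mathcal Y_i$ on
$Y$, and the codimensions of any $q$ of the $\mathcal Y_i$ add up to at most $\delta$. In particular,
if $\delta<q$ then at least $q+1-\delta$ of the $\F_i$ are virtually transversely homogeneous.
\item Let $\G$ be the intersection of finitely many foliations of arbitrary codimensions. A
codimension one foliation which contains $\G$, but contains none of these foliations, is transversely
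projective or is the pull-back under $\pi$ of a foliation on $Y$.
\end{enumerate}
\end{THM}

\begin{remark}
In codimension one, virtually transversely homogeneous means transversely projective (Lemma
\ref{L:codim1}). Thus \cite[Theorem B]{BP} is the case $r=1$ of Item (1). It also follows from Item
(2). In codimension two and higher the covering cannot be dispensed with, as we show in Subsection
\ref{SS:cover}.
\end{remark}

If the two evident sources are absent, a single Lie algebra governs the whole family. Moreover, no
further restriction on the transverse structure is possible.

\begin{THM}\label{THM:Lie}
\leavevmode
\begin{enumerate}
\item Let $\F_1,\dots,\F_m$ be pairwise coprime, and assume that $\C(X/\G)=\C$. There are a finite
dimensional complex Lie algebra $\g$, subalgebras $\h_1,\dots,\h_m$, and a rational $\g$-valued
Maurer--Cartan form $\Omega$ on a generically finite covering of $X$, such that $\Omega$ is surjective
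modulo $\bigcap\h_i$ and the foliation $\cS_i$ of Theorem \ref{THM:main} is defined by $\Omega$
modulo $\h_i$. In particular, the excess of the family is $\sum\codim\h_i-\codim\bigcap\h_i$.
\item Conversely, let $\F$ be a virtually transversely homogeneous foliation with $\C(X/\F)=\C$.
There are a dominant rational map $p:X'\dashrightarrow X$ and foliations $\cH_1,\cH_2$ on $X'$ such
that $p^*\F$, $\cH_1$, $\cH_2$ are pairwise coprime, and $\cH_1\cap\cH_2$ is contained in $p^*\F$ and
has only constant rational first integrals.
\end{enumerate}
\end{THM}

Our last result returns to the exact setting of \cite{BP}. It shows that Cerveau's stronger
conclusion holds for all but at most $4\delta+4$ of the foliations, however large $q$ is. For
$0\le\delta<q$ put
\[
a(q,\delta)=\begin{cases}
q+1-4\delta&\text{if } q\ge4\delta+4,\\
0&\text{if } q\le4\delta+3\text{ and }q-\delta\equiv0\pmod3,\\
2&\text{if } q\le4\delta+3\text{ and }q-\delta\equiv1\pmod3,\\
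3&\text{if } q\le4\delta+3\text{ and }q-\delta\equiv2\pmod3.
\end{cases}
\]

\begin{THM}\label{THM:affine}
Let $\F_1,\dots,\F_{q+1}$, $q\ge2$, be codimension one foliations on a projective manifold, any $q$
of which meet in the same codimension $q$ foliation $\G$. If $\delta=\trdeg\C(X/\G)<q$, then at least
$a(q,\delta)$ of them are transversely affine. This bound is attained for every $(q,\delta)$ other
than $(2,1)$ and $(3,1)$. In these two cases all the foliations are transversely affine.
\end{THM}

For instance, if $\delta=0$ and $q\ne3$ then all the foliations are transversely affine.

The proof in \cite{BP} uses that the conormal line of a codimension one foliation containing $\G$ is
an eigenline for Bott's connection. We work instead with the Lie algebra of formal symmetries of the
family, which in general has infinite dimension. It plays the role of the Lie algebra of Malgrange's
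pseudogroup \cite{Mal}, although we do not use that theory. We show that it is transitive on the
fibers of $\pi$, by adapting the use of Rosenlicht's theorem by Gromov \cite{Gro} and Dumitrescu
\cite{Dum} in the study of rigid geometric structures. We then show that the relations only involve a
finite dimensional quotient, by means of a version for connections of a theorem of Fernando \cite{Fer}
and Kac \cite{Kac}. A local forerunner of this second step is the finite dimensionality of the
symmetries of Tanaka's pseudo-product structures, see \cite{DZ}.

\subsection*{Structure of the paper}
Section \ref{S:basic} fixes the terminology. The tools are developed in Sections \ref{S:formal},
\ref{S:finite} and \ref{S:MC}, which deal with formal symmetries, locally finite connections and
Maurer--Cartan forms. Theorems \ref{THM:main} and \ref{THM:web} are proved in Section \ref{S:main},
and Theorem \ref{THM:Lie} in Section \ref{S:Lie}. Section \ref{S:codim1} proves the bound in Theorem
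\ref{THM:affine}. Section \ref{S:examples} shows that this bound is sharp and that coverings are
necessary.

\section{Basic concepts}\label{S:basic}

\subsection{Foliations and first integrals}
All our statements are birational, so we work at the generic point. Let $X$ be a connected complex
projective manifold of dimension $n$, let $L=\C(X)$, and let $T$ be the $L$-vector space of rational
vector fields. A foliation $\F$ is given by an $L$-subspace $T_\F\subset T$ closed under brackets. Its
annihilator in the space of rational $1$-forms is $N^*_\F$. Inclusions and intersections of foliations
refer to the spaces $T_\F$. Generically finite coverings of $X$ correspond to finite extensions of
$L$, to which vector fields and foliations extend uniquely.

The field $\C(X/\G)$ of functions killed by $T_\G$ is algebraically closed in $L$. It defines the map
$\pi:X\dashrightarrow Y$ of the Introduction, and $T_{\Gb}$ consists of the vector fields which kill
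it; see \cite[Section 2.3]{BP}. We fix a transcendence basis $y_1,\dots,y_\delta$ of $\C(X/\G)$.

\begin{lemma}\label{L:descent}
A subspace of $L^N$ which is stable under the entrywise action of $T_\G$ has a basis with entries in
$\C(X/\G)$. Every foliation containing $\Gb$ is the pull-back under $\pi$ of a foliation on $Y$.
\end{lemma}
\begin{proof}
The derivative of a vector of the reduced echelon basis belongs to the subspace and vanishes in all
the pivot positions, so it is zero. If $\A\supset\Gb$, apply this to
$N^*_\A\subset\bigoplus L\,dy_l$, which is stable under Lie derivatives along $T_\G$.
\end{proof}

\subsection{Transversely homogeneous foliations}\label{SS:homog}
Let $\E$ be a foliation, let $k=\C(X/\E)$, and let $\g$ be a finite dimensional Lie algebra over $k$.
A \emph{Maurer--Cartan form along $\E$} is an $L$-linear map $\Omega:T_\E\to L\otimes_k\g$ such that
\begin{equation}\label{E:MC}
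  v(\Omega w)-w(\Omega v)-\Omega[v,w]+[\Omega v,\Omega w]=0\qquad(v,w\in T_\E).
\end{equation}
A foliation $\cS\subset\E$ is \emph{transversely homogeneous along $\E$} if there are such a form and
a subalgebra $\h\subset\g$ for which the induced map $T_\E\to L\otimes_k(\g/\h)$ is surjective with
kernel $T_\cS$. It is \emph{virtually} so if this holds after a finite extension of $L$. When
$\E=\one$ we have $k=\C$, and we omit the words ``along $\E$''. This is then the notion of singularly
transversely homogeneous foliation of \cite[Section 3.5]{BP}.

A codimension one foliation is \emph{transversely projective} if it is defined by a rational form
$\omega_0$ which is part of a \emph{projective triple} of rational forms:
\begin{equation}\label{E:triple}
 d\omega_0=\omega_0\wedge\omega_1,\qquad d\omega_1=\omega_0\wedge\omega_2,\qquad
 d\omega_2=\omega_1\wedge\omega_2 .
\end{equation}
It is \emph{transversely affine} if one can take $\omega_2=0$. We shall use the theorem of Lie and
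Tits \cite{Tits}: if $\h$ has codimension one in a finite dimensional complex Lie algebra $\g$, the
quotient of $\g$ by the largest ideal contained in $\h$ is isomorphic to a subalgebra of $\fsl_2$.
The following lemma is known, see \cite{CLLPT}.

\begin{lemma}\label{L:codim1}
A virtually transversely homogeneous foliation of codimension one is transversely projective. It is
transversely affine if $\g$ is solvable.
\end{lemma}
\begin{proof}
The theorem of Lie and Tits gives a projective triple over a finite extension $L'$ of $L$, with
$\omega_2=0$ if $\g$ is solvable. Equations \eqref{E:triple} are preserved when the triple is replaced
by
\[
 \Big(f\omega_0,\ \omega_1-\frac{df}f,\ \frac{\omega_2}f\Big)\quad\text{or by}\quad
 \Big(\omega_0,\ \omega_1+u\omega_0,\ \omega_2+u\omega_1+\frac{u^2}2\omega_0-du\Big).
\]
Using the first change, we may assume that $\omega_0$ is defined over $L$. If $\omega_2=0$, replace
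$\omega_1$ by its trace divided by $[L':L]$. In general, use the second change to make $\omega_1$
defined over $L$ as well, and then replace $\omega_2$ by its trace divided by $[L':L]$.
\end{proof}

\subsection{Rational maps tangent to orbits}
A rational map from $X$ to a variety $P$ is a point $p\in P(L)$. For $v\in T$ we write $v(p)$ for its
derivative along $v$, which is a tangent vector to $P$ at $p$.

\begin{lemma}\label{L:Ros}
Let a connected linear algebraic group $G$ act on a complex variety $P$, and let $p\in P(L)$. Assume
that $v(p)$ is tangent to the orbit of $p$ for every $v\in T_\G$. Then the same holds for every
$v\in T_{\Gb}$. Moreover, $p$ is conjugate under $G(\overline L)$ to a point defined over the
algebraic closure of $\C(X/\G)$.
\end{lemma}
\begin{proof}
Replace $P$ by the closure of $G\cdot p(X)$, which is irreducible. By Rosenlicht's theorem \cite{Ros},
some dense invariant open subset $U\subset P$ has a geometric quotient $\varphi:U\to Q$, whose fibers
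are the orbits. After shrinking $Q$ we may assume that $\varphi$ is smooth. Since $U$ is invariant and
dense, $p\in U(L)$. Thus $v(p)$ is tangent to the orbit if and only if $v(\varphi(p))=0$. The
hypothesis therefore says that $\varphi(p)$ is defined over $\C(X/\G)$, and the first claim follows.
For the second, take a point of the fiber over $\varphi(p)$ defined over the algebraic closure of this
field.
\end{proof}

\section{Formal infinitesimal symmetries}\label{S:formal}

\subsection{Formal vector fields at the generic point}
Fix a transcendence basis $x_1,\dots,x_n$ of $L$, and let $\partial_1,\dots,\partial_n$ be the dual
basis of $T$. Let $R=L[[t_1,\dots,t_n]]$, with maximal ideal $\fm$, and let
$J=\bigoplus R\,\partial_{t_i}$. This is a Lie algebra over $L$. Taylor expansion
$\tau f=\sum_\alpha(\partial^\alpha f)t^\alpha/\alpha!$ is a ring homomorphism $L\to R$, and it
induces a bracket preserving map
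\[
  \tau:T\to J,\qquad \textstyle\sum v_i\partial_i\mapsto\sum\tau(v_i)\partial_{t_i}.
\]
Setting $t=0$ and replacing $\partial_{t_i}$ by $\partial_i$ gives an $L$-linear map $\ev:J\to T$ with
$\ev\tau v=v$.

For $v=\sum v_i\partial_i\in T$ put $\nabla_v=\sum v_i(\partial_i-\partial_{t_i})$, where $\partial_i$
acts on the coefficients of power series. This defines a flat connection on $R$ and, componentwise, on
$J$. The operators $\nabla_v$ are derivations of the product, of the bracket, and of the action of $J$
on $R$. They kill $\tau(L)$ and $\tau(T)$.

For $\xi\in J$ and $v\in T$ put $\xi\cdot v=\ev[\xi,\tau v]$. Then, for $\xi,\zeta\in J$,
\begin{align}
  \xi\cdot v&=[\ev\xi,v]+\ev\nabla_v\xi,\label{E:id1}\\
  \ev[\xi,\zeta]&=\xi\cdot\ev\zeta-\ev\nabla_{\ev\xi}\zeta .\label{E:id2}
\end{align}
Indeed, write $\xi=\sum a_j\partial_{t_j}$, $\zeta=\sum b_j\partial_{t_j}$, $w=\ev\xi$, and let
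$v=\ev\zeta$ in the second identity. Put $A_j=\sum_iv_i(\partial_{t_i}a_j)(0)$ and
$B_j=\sum_iw_i(\partial_{t_i}b_j)(0)$. The $j$-th components of $\xi\cdot v$, $\ev\nabla_v\xi$,
$\ev\nabla_w\zeta$ and $\ev[\xi,\zeta]$ are respectively
\[
  w(v_j)-A_j,\qquad v(w_j)-A_j,\qquad w(v_j)-B_j,\qquad B_j-A_j .
\]

\subsection{Transitivity on the fibers}

\begin{prop}\label{P:trans}
Let $\A_1,\dots,\A_N$ be foliations containing $\G$. There is a $\nabla$-stable $L$-subalgebra
$\fL\subset J$ such that $\ev\fL=T_{\Gb}$, and $\xi\cdot T_{\A_j}\subset T_{\A_j}$ for every
$\xi\in\fL$ and every $j$.
\end{prop}
\begin{proof}
The module $\widehat T_j=R\,\tau(T_{\A_j})$ is a $\nabla$-stable direct summand of $J$, and
$\ev\widehat T_j=T_{\A_j}$. Consider the $L$-linear map
\[
 \Lambda:J\longrightarrow\mathcal T=\bigoplus_j\Hom_R(\widehat T_j,J/\widehat T_j)\oplus R^\delta
\]
whose components send $\xi$ to the maps $u\mapsto[\xi,u]\bmod\widehat T_j$ and to the series
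$\xi(\tau y_l)$. Its kernel $\fL$ consists of the formal vector fields which preserve each
$\widehat T_j$ and kill each $\tau y_l$. It is a $\nabla$-stable subalgebra, it satisfies
$\xi\cdot T_{\A_j}\subset T_{\A_j}$ for $\xi\in\fL$, and
\[
   \tau(T_\G)\subset\fL,\qquad \ev\fL\subset T_{\Gb}.
\]
It remains to prove that $T_{\Gb}\subset\ev\fL$.

Let $P_k$ be the variety of $k$-jets at $0\in\C^n$ of collections consisting of $N$ distributions, of
ranks $\dim\A_j$, and of $\delta$ functions. The connected algebraic group of $(k+1)$-jets of
automorphisms of $(\C^n,0)$ acts on it. The collection $(\widehat T_j,\tau y_l)$ defines a point
$p_k\in P_k(L)$. The tangent space at $p_k$ is $\mathcal T/\fm^{k+1}\mathcal T$. The group acts
infinitesimally by Lie derivatives, so the tangent space to the orbit is the image of
$\Lambda(\fm J)$. As the collection is $\nabla$-invariant, differentiating its coefficients with
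respect to $x_i$ has the same effect as differentiating it with respect to $t_i$. Hence, for
$v=\sum v_i\partial_i$, the vector $v(p_k)$ is the class of $\Lambda(\sum v_i\partial_{t_i})$. It
follows that $v(p_k)$ is tangent to the orbit if and only if the affine space
\[
  A_k(v)=\{\xi\in J\ :\ \ev\xi=v,\ \Lambda\xi\in\fm^{k+1}\mathcal T\}
\]
is non-empty. If $v\in T_\G$, this space contains $\tau v$. By Lemma \ref{L:Ros}, it is non-empty for
every $v\in T_{\Gb}$ and every $k$.

Fix $v\in T_{\Gb}$. The spaces $A_k(v)$ decrease with $k$ and are closed in the $\fm$-adic topology.
Their images in each finite dimensional space $J/\fm^lJ$ stabilize, and the stable images form a
surjective inverse system. A point of the inverse limit lies in every $A_k(v)$. It is an element
$\xi\in\fL$ with $\ev\xi=v$.
\end{proof}

\begin{cor}\label{C:sum}
If $\F\supset\G$, then $T_{\F\vee\Gb}=T_\F+T_{\Gb}$.
\end{cor}
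\begin{proof}
Apply the proposition to $\F$. For $\xi\in\fL$ and $v\in T_\F$, identity \eqref{E:id1} gives
$[\ev\xi,v]\in T_\F+T_{\Gb}$. So this sum is closed under brackets.
\end{proof}

\section{Locally finite connections}\label{S:finite}

In this section a \emph{connection} is an $L$-vector space $M$, of any dimension, with a flat
connection $\nabla$. We say that $M$ is \emph{finite along} a vector field $v$, respectively along a
foliation $\A$, if it is a union of finite dimensional subspaces stable under $\nabla_v$, respectively
under $\nabla_w$ for all $w\in T_\A$.

\begin{lemma}\label{L:finite}
Let $M$ be a connection and let $\A$ be a foliation.
\begin{enumerate}
\item The union $M_\A$ of the finite dimensional $T_\A$-stable subspaces of $M$ is a subconnection.
\item Finiteness along $\A$ is preserved by subconnections, quotients and extensions.
\item If $M$ is finite along each member of a basis $v_1,\dots,v_r$ of $T_\A$, then it is finite along
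$\A$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $U$ is finite dimensional and $T_\A$-stable, so is $U+\sum_i\nabla_{\partial_i}U$, because
$\nabla_v\nabla_{\partial_i}=\nabla_{\partial_i}\nabla_v+\nabla_{[v,\partial_i]}$.

(2) Only extensions need an argument. Assume that $M'\subset M$ and $M/M'$ are finite along $\A$. Any
element of $M$ lies in a finite dimensional subspace $U$ whose image in $M/M'$ is stable. The
derivatives of a basis of $U$ along a basis of $T_\A$ lie in $U+U'$, for some finite dimensional
stable subspace $U'\subset M'$. Then $U+U'$ is stable.

(3) Let $u\in M$. Reordering monomials as in the Poincar\'e--Birkhoff--Witt theorem shows that the span
of the elements $\nabla_{v_1}^{a_1}\cdots\nabla_{v_r}^{a_r}u$ is $T_\A$-stable. It is finite
dimensional, as one sees by using finiteness along $v_r,\dots,v_1$ in turn.
\end{proof}

Fernando \cite{Fer} and Kac \cite{Kac} proved that the elements of a finite dimensional Lie algebra
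which act locally finitely on a module form a subalgebra. The next proof adapts the conjugation
argument of Kac.

\begin{prop}\label{P:FK}
A connection which is finite along two foliations $\A$ and $\B$ is finite along $\A\vee\B$.
\end{prop}
\begin{proof}
Consider fields $L'\supset L$ equipped with commuting derivations extending
$\partial_1,\dots,\partial_n$. The connection extends to $M'=L'\otimes_LM$, and Lemma
\ref{L:finite}(3) holds over $L'$ with the same proof. Let $\Sigma(L')\subset\bigoplus L'\partial_i$
be the span of the vector fields along which $M'$ is finite. Finiteness along a vector field survives
extension of scalars. Choose $L'$ so that $\dim\Sigma(L')$ is maximal. Then, for $L''=L'((s))$ with
$\partial_i$ acting on the coefficients, we have $\Sigma(L'')=L''\otimes_{L'}\Sigma(L')$.

Assume that $M'$ is finite along $v$ and along $w$. Identify $M''=L''\otimes_{L'}M'$ with the space of
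series in $M'((s))$ whose coefficients span a finite dimensional space. The operator
$\phi=\exp(s\nabla_v)$ on $M'((s))$ is bijective, and it is semilinear with respect to the
automorphism $\exp(sv)$ of $L''$. Since $M'$ is finite along $v$, both $\phi$ and $\phi^{-1}$ preserve
$M''$. By flatness,
\[
  \phi\,\nabla_w\,\phi^{-1}=\nabla_{w_s},\qquad\text{where}\quad
  w_s=\sum_{k\ge0}\frac{s^k}{k!}(\ad v)^kw=w+s[v,w]+\cdots .
\]
Thus $\phi$ takes finite dimensional $w$-stable subspaces of $M''$ to finite dimensional $w_s$-stable
ones. Hence $M''$ is finite along $w_s$, and $w_s\in L''\otimes_{L'}\Sigma(L')$. Taking the
coefficient of $s$, we get $[v,w]\in\Sigma(L')$.

It follows that $\Sigma(L')$ is closed under brackets. It contains $T_\A$ and $T_\B$, hence
$T_{\A\vee\B}$. By Lemma \ref{L:finite}(3), $M'$ is finite along $\Sigma(L')$. Therefore the iterated
derivatives along $T_{\A\vee\B}$ of any element of $M$ span a finite dimensional space over $L'$, and
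so also over $L$.
\end{proof}

\begin{cor}\label{C:finite}
Let $\F,\cH_1,\dots,\cH_l$ be foliations, and let $\E$ be a foliation contained in every
$\F\vee\cH_j$. For any connection $M$, the subconnection $M_\F\cap(M_{\cH_1}+\dots+M_{\cH_l})$ is
finite along $\E$.
\end{cor}
\begin{proof}
Put $N_j=M_\F\cap(M_{\cH_1}+\dots+M_{\cH_j})$ and $N_0=0$. The connection $N_j/N_{j-1}$ is a
subquotient both of $M_\F$ and of $M_{\cH_j}$. By Proposition \ref{P:FK} it is finite along
$\F\vee\cH_j$, hence along $\E$. We conclude by Lemma \ref{L:finite}(2).
\end{proof}

\section{Construction of Maurer--Cartan forms}\label{S:MC}

Flat connections acting by derivations on a bundle of Lie algebras are a familiar way to encode local
homogeneous structures, see \cite{Bla,BC}. We need a transverse and relative version.

\subsection{Enlarging the isotropy}\label{SS:hat}
Let $\h_1,\dots,\h_m$ be subalgebras of a finite dimensional Lie algebra $\g$, and let
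$\h=\bigcap\h_i$. Let $\fd$ be the Lie algebra of derivations of $\g$ which preserve every $\h_i$. The
subspace $\mathfrak a=\{(-h,\ad h):h\in\h\}$ of the semidirect product $\g\rtimes\fd$ commutes with
$\g$ and is normalized by $\fd$, so it is an ideal. Put
\[
  \widehat\g=(\g\rtimes\fd)/\mathfrak a,\qquad \widehat\h_i=(\h_i\rtimes\fd)/\mathfrak a .
\]
Then $\widehat\g/\widehat\h_i=\g/\h_i$ and $\widehat\g/\bigcap\widehat\h_i=\g/\h$.

\subsection{A criterion for homogeneity}

\begin{prop}\label{P:MC}
Let $\cS_1,\dots,\cS_m$ be foliations contained in $\E$, with intersection $\cS$. Let $E$ be a finite
dimensional Lie algebra over $L$, with a flat partial connection $\nabla_v$, $v\in T_\E$, acting by
derivations. Let $e:E\to T_\E/T_\cS$ be a surjective linear map. Assume that, for each $i$,
\begin{equation}\label{E:star}
  e\big([a,b]+\nabla_vb-\nabla_wa\big)\equiv[v,w]\pmod{T_{\cS_i}}
\end{equation}
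whenever $a,b\in E$ and $v,w\in T_\E$ satisfy $e(a)\equiv v$ and $e(b)\equiv w$ modulo $T_{\cS_i}$.
Put $H_i=e^{-1}(T_{\cS_i}/T_\cS)$. Then the following hold after a finite extension of $L$.
\begin{enumerate}
\item We have $(E;H_1,\dots,H_m)=L\otimes_k(\g;\h_1,\dots,\h_m)$ for a Lie algebra $\g$ and
subalgebras $\h_i$ defined over the field $k$ of first integrals of $\E$.
\item There is a $\widehat\g$-valued Maurer--Cartan form $\Omega$ along $\E$, surjective modulo
$\bigcap\widehat\h_i$, whose kernel modulo $\widehat\h_i$ is $T_{\cS_i}$.
\end{enumerate}
\end{prop}
\begin{proof}
Choose a linear map $\sigma:T_\E\to E$ with $e(\sigma v)\equiv v$ modulo $T_\cS$, and put
\[
 \nabla'_v=\nabla_v+\ad\sigma v,\qquad
 \kappa(v,w)=\nabla_v\sigma w-\nabla_w\sigma v-\sigma[v,w]+[\sigma v,\sigma w].
\]
We use \eqref{E:star} three times. With $v=w=0$, it shows that $H_i$ is a subalgebra. With
$a=\sigma v$, $b\in H_i$ and $w=0$, it shows that
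\begin{equation}\label{E:preserve}
   \nabla'_vH_i\subset H_i .
\end{equation}
With $a=\sigma v$ and $b=\sigma w$, it shows that the $2$-form $\kappa$ takes values in
$\bigcap H_i=\ker e$. Moreover, $\nabla'$ acts by derivations and its curvature is $\ad\kappa$.

Choose a basis of $E$, and let $N=\dim E$. The bracket and the subspaces $H_i$ define an $L$-point $p$
of the product of $\Hom(\wedge^2\C^N,\C^N)$ and of $m$ Grassmannians, on which $\mathrm{GL}_N$ acts.
Write $\nabla'_v=v+B(v)$ with $B(v)\in\mathfrak{gl}_N(L)$. Since $\nabla'_v$ is a derivation
preserving each $H_i$, we have $v(p)=-B(v)\cdot p$. So $v(p)$ is tangent to the orbit for all
$v\in T_\E$. Lemma \ref{L:Ros} provides a new basis, over a finite extension of $L$, in which $p$ is
defined over the field of first integrals of $\E$. This proves (1).

In the new basis $v$ itself acts as a derivation preserving each $H_i$. Hence the new matrix $B(v)$
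belongs to $L\otimes_k\fd$. Consider the form $(-\sigma,B)$ with values in $\g\rtimes\fd$, and compute
the left hand side of \eqref{E:MC} for it. The second component is the curvature $\ad\kappa(v,w)$ of
$\nabla'$. The first component is
\[
  -\nabla'_v\sigma w+\nabla'_w\sigma v+\sigma[v,w]+[\sigma v,\sigma w]=-\kappa(v,w).
\]
The result lies in $L\otimes_k\mathfrak a$. So the class $\Omega$ of $(-\sigma,B)$ is a
$\widehat\g$-valued Maurer--Cartan form. Modulo $\widehat\h_i$ it equals $-\sigma$ modulo $H_i$, and
similarly modulo $\bigcap\widehat\h_i$. This proves (2).
\end{proof}

\section{Arbitrary intersections}\label{S:main}

\subsection{Proof of Theorem \ref{THM:main}}\label{SS:proofA}
Let $\fL$ be given by Proposition \ref{P:trans}, applied to $\G$ and to all the foliations $\F_j$ and
$\E_j$. Fix an index $i$, and write $\F=\F_i$ and $\E=\E_i$. Put
\[
  W=N^*_\F\cap\sum_{j\ne i}N^*_{\F_j},\qquad V=T_\F+\bigcap_{j\ne i}T_{\F_j}.
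\]
Thus $V$ is the annihilator of $W$, and $\xi\cdot V\subset V$ for every $\xi\in\fL$.

\smallskip\noindent\emph{Step 1: a finite dimensional space of linear forms.}
Let $M=\Hom_L(\fL,L)$, with the dual connection. For a rational $1$-form $\omega$, put
$\mu(\omega)=\omega\circ\ev\in M$. Let $\omega\in N^*_{\F_j}$, $v\in T_{\F_j}$, $\xi\in\fL$ and
$w=\ev\xi$. Since $\omega(\xi\cdot v)=0$, identity \eqref{E:id1} gives
\[
 (\nabla_v\mu(\omega))(\xi)=v(\omega(w))-\omega(\ev\nabla_v\xi)=v(\omega(w))-\omega([v,w]).
\]
In other words, $\nabla_v\mu(\omega)=\mu(\mathcal L_v\omega)$, where $\mathcal L_v$ is the Lie
derivative. As $\mathcal L_v\omega\in N^*_{\F_j}$, we get $\mu(N^*_{\F_j})\subset M_{\F_j}$. Therefore
\[
  \mu(W)\subset M_\F\cap\sum_{j\ne i}M_{\F_j}.
\]
By Corollary \ref{C:finite}, the smallest $T_\E$-stable subspace $U\subset M$ containing $\mu(W)$ is
finite dimensional.

\smallskip\noindent\emph{Step 2: an ideal of finite codimension.}
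Let $\fA=\{\xi\in\fL:\ev\xi\in T_\E\}$. By \eqref{E:id1}, $\fA$ is stable under $\nabla_v$ for
$v\in T_\E$. By \eqref{E:id2}, it is then a subalgebra. Let $\fI\subset\fA$ be the subspace
annihilated by $U$. It has finite codimension in $\fA$. By the definition of $U$, it is the largest
$T_\E$-stable subspace of $\fA$ which is sent into $V$ by $\ev$.

For $\xi\in\fA$ and $\zeta\in\fI$, both terms on the right of \eqref{E:id2} belong to $V$. Hence the
$T_\E$-stable subspace $[\fA,\fI]$ is sent into $V$, and it is contained in $\fI$. So $\fI$ is an
ideal of $\fA$.

\smallskip\noindent\emph{Step 3: the foliation $\cS$.}
Put $T_\cS=T_\F+\ev\fI$. Then $T_\F\subset T_\cS\subset T_\E\cap V$. By \eqref{E:id2} we have
$\xi\cdot\ev\fI\subset\ev\fI$ for $\xi\in\fA$. Hence
\begin{equation}\label{E:Sinv}
   \xi\cdot T_\cS\subset T_\cS\qquad(\xi\in\fA).
\end{equation}
For $\zeta\in\fI$ and $v\in T_\cS$, identity \eqref{E:id1} now gives
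$[\ev\zeta,v]=\zeta\cdot v-\ev\nabla_v\zeta\in T_\cS$. So $T_\cS$ defines a foliation $\cS=\cS_i$.

The $i$-th term of any relation belongs to $W$, and $W\subset N^*_\cS$ because $T_\cS\subset V$. This
proves Item (2). If $\F$ contains the intersection of the other foliations, then $V=T_\F$, and Item
(3) follows.

\smallskip\noindent\emph{Step 4: the transverse structure.}
Let $E=\fA/\fI$, and let $e:E\to T_\E/T_\cS$ be induced by $\ev$. We have $\ev\fA=T_{\Gb}\cap T_\E$.
Since $T_\F\subset T_\E\subset T_\F+T_{\Gb}$ by Corollary \ref{C:sum}, we get $T_\F+\ev\fA=T_\E$. So
$e$ is surjective.

Let us check \eqref{E:star}. Take $\xi,\zeta\in\fA$, and let $v=\ev\xi+s$ and $w=\ev\zeta+s'$ with
$s,s'\in T_\cS$. Identities \eqref{E:id1} and \eqref{E:id2} give
\[
  \ev\big([\xi,\zeta]+\nabla_{\ev\xi}\zeta-\nabla_{\ev\zeta}\xi\big)=[\ev\xi,\ev\zeta].
\]
By \eqref{E:id1} and \eqref{E:Sinv}, we have $\ev\nabla_s\zeta\equiv[s,\ev\zeta]$ and
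$-\ev\nabla_{s'}\xi\equiv[\ev\xi,s']$ modulo $T_\cS$. Adding these three formulas, and using
$[s,s']\in T_\cS$, we obtain \eqref{E:star}. Proposition \ref{P:MC}, with $m=1$, proves Item (1).\qed

\subsection{Proof of Theorem \ref{THM:web}}
In Item (1), the conormal spaces of any $q$ of the foliations are in direct sum. As $q\ge2$, the
foliations are pairwise coprime. Each of them contains the intersection of the others. So Theorem
\ref{THM:main} applies with $\cS_i=\F_i$ and $\E_i=\F_i\vee\Gb$. By Lemma \ref{L:descent},
$\E_i=\pi^*\mathcal Y_i$ for some $\mathcal Y_i$. Any $q$ of the spaces
$N^*_{\E_i}=N^*_{\F_i}\cap N^*_{\Gb}$ are in direct sum inside the $\delta$-dimensional space
$N^*_{\Gb}$. This gives the inequality. If $\delta<q$, it forces $\E_i=\one$ for all but at most
$\delta$ indices.

In Item (2), let $\F$ be the codimension one foliation, and add it to the family. It is coprime to
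each of the other members, because it does not contain them. By Theorem \ref{THM:main}, $\F$ is
virtually transversely homogeneous along $\F\vee\Gb$, which is either $\F$ or $\one$. In the first
case $\F$ is a pull-back by Lemma \ref{L:descent}. In the second it is transversely projective by
Lemma \ref{L:codim1}.\qed

\section{Intersections without rational first integrals}\label{S:Lie}

\subsection{Proof of Theorem \ref{THM:Lie}(1)}
Here $\Gb=\one$ and $\E_i=\one$ for all $i$. In the notation of Subsection \ref{SS:proofA}, we have
$\fA=\fL$ for each index $i$, and we obtain $\nabla$-stable ideals $\fI_i\subset\fL$ of finite
codimension. Put $E=\fL/\bigcap\fI_i$ and $\cS=\bigcap\cS_i$. Since $\ev\fL=T$, evaluation induces a
surjection $E\to T/T_\cS$. It satisfies \eqref{E:star} for each $i$ by Step 4. Proposition \ref{P:MC}
gives the required form. The formula for the excess follows from Theorem \ref{THM:main}(2).\qed

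\subsection{Proof of Theorem \ref{THM:Lie}(2)}
We lift $\F$ to a bundle of frames and take the closure of a leaf, as in Molino's theory \cite{Mol}.
A finite covering creates no first integrals, so we may assume that $\F$ is transversely homogeneous,
with data $(\g,\h,\Omega)$. Let $A$ be the identity component of the algebraic group of automorphisms
of $\g$ preserving $\h$. Its Lie algebra is the algebra $\fd$ of Subsection \ref{SS:hat}, for $m=1$.
On $X\times A$, the form $(a^{-1}\Omega,\,a^{-1}da)$ with values in $\g\rtimes\fd$ satisfies
\eqref{E:MC}. Let $\Omega'$ be its class in $\widehat\g$. A tangent vector $(v,u)$ at $(x,a)$ lies in
$\ker\Omega'$ if and only if
\[
  \Omega v\in\h\quad\text{and}\quad a^{-1}u=-\ad(a^{-1}\Omega v).
\]
So, over a dense open subset of $X$, the foliation $\ker\Omega'$ is regular and its leaves project
locally isomorphically onto those of $\F$.

A theorem of Bonnet \cite{Bon} says that the very general leaf of a foliation with only constant
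rational first integrals is Zariski dense. Take a germ of leaf of $\ker\Omega'$ lying over such a leaf
of $\F$, and let $Z$ be a smooth projective model of its Zariski closure. Then $Z$ dominates $X$. The
closure is invariant by $\ker\Omega'$. So the restriction $\Omega_Z$ of $\Omega'$ to $Z$ is a
Maurer--Cartan form whose kernel has a Zariski dense leaf, hence only constant first integrals. This
kernel is contained in the pull-back of $\F$.

For $v\in\ker\Omega_Z$, equation \eqref{E:MC} reads $v(\Omega_Zw)=\Omega_Z[v,w]$. By Lemma
\ref{L:descent}, the image of $\Omega_Z$ is therefore $\C(Z)\otimes\mathfrak l$ for a complex subspace
$\mathfrak l\subset\widehat\g$. On $X'=Z\times Z$, let $\Omega_1$ and $\Omega_2$ be the pull-backs of
$\Omega_Z$ from the two factors. Let $p$ be the first projection followed by $Z\dashrightarrow X$, and
put
\[
   \cH_1=\ker\Omega_2,\qquad \cH_2=\ker(\Omega_1-\Omega_2).
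\]
These are foliations by \eqref{E:MC}. Since $(\Omega_1,\Omega_2)$ is surjective onto
$\mathfrak l\oplus\mathfrak l$, any two of $\ker\Omega_1$, $\cH_1$, $\cH_2$ span the tangent space.
Moreover, $p^*\F\supset\ker\Omega_1\supset\cH_1\cap\cH_2$. Finally, $\cH_1\cap\cH_2$ is the product of
two copies of $\ker\Omega_Z$. Its first integrals are constant in each variable, hence constant.\qed

\section{Codimension one foliations}\label{S:codim1}

This section proves the lower bound in Theorem \ref{THM:affine}. The decomposition into blocks below
parallels Hofmann's description of subalgebras of codimension one \cite{Hof}.

Choose forms $\omega_i$ defining the $\F_i$ such that $\omega_1+\dots+\omega_{q+1}=0$. We keep the
notation of Subsection \ref{SS:proofA}. The $\omega_i$ span $N^*_\G$, and the kernel of $\mu$ is
$N^*_{\Gb}$. So the elements $\mu(\omega_i)$ span a space of dimension $q-\delta$.

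\subsection{The three types of foliations}
If $\mu(\omega_i)=0$, then $\F_i$ is a pull-back from $Y$. Let $b$ be the number of such indices.

For the other indices, $\E_i=\one$ and $\cS_i=\F_i$. The ideal $\fI_i$ is the largest $\nabla$-stable
subspace of $\ker\mu(\omega_i)$. Thus the codimension one subalgebra $H_i=\ker\mu(\omega_i)/\fI_i$ of
$E_i=\fL/\fI_i$ contains no non-zero $\nabla$-stable subspace.

The largest ideal of $E_i$ contained in $H_i$ is the intersection of the subspaces defined by
\[
   C_0=H_i,\qquad C_{k+1}=\{a\in C_k:[E_i,a]\subset C_k\}.
\]
By \eqref{E:preserve} and induction, each $C_k$ is stable under the derivations $\nabla'_v$. Their
intersection is an ideal, so it is also stable under $\nabla_v=\nabla'_v-\ad\sigma v$. It is therefore
zero, and it remains zero after extension of scalars. Applying the theorem of Lie and Tits to the
complex pair $(\g,\h)$ of Proposition \ref{P:MC}, we are left with two possibilities.

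\emph{Solvable type: $\dim E_i\le2$.} Then $\fd$ preserves a full flag in $\g$, so $\widehat\g$ is
solvable. By Lemma \ref{L:codim1}, $\F_i$ is transversely affine.

\emph{Simple type: $E_i$ is a form of $\fsl_2$ and $H_i$ is a Borel subalgebra.} By
\eqref{E:preserve}, $\nabla_v$ preserves $H_i$ if and only if $\sigma v$ normalizes $H_i$. As $H_i$ is
its own normalizer, this means that $\sigma v\in H_i$. Hence
\begin{equation}\label{E:recover}
   T_{\F_i}=\{v\in T:\nabla_vH_i\subset H_i\}.
\end{equation}

\subsection{Blocks}
Let $B_0$ be the set of indices of solvable type, and put $\mathfrak K_0=\bigcap_{i\in B_0}\fI_i$. The
algebra $\fL/\mathfrak K_0$ is solvable. Divide the indices of simple type into blocks
$B_1,\dots,B_c$ according to the ideal $\fI_i$, and let $\mathfrak K_1,\dots,\mathfrak K_c$ be the
corresponding distinct ideals.

The map $\fL\to\prod_{l=0}^c\fL/\mathfrak K_l$ is surjective. Indeed, fix $l\ge1$. No other
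$\mathfrak K_{l'}$ is contained in $\mathfrak K_l$, so each of them maps onto the simple algebra
$\fL/\mathfrak K_l$. This algebra is perfect, so an iterated bracket of these ideals, and therefore
their intersection, also maps onto it. Thus the image contains the $l$-th factor for every $l\ge1$. It
also maps onto the remaining factor.

Consequently the subspaces $(\fL/\mathfrak K_l)^*$ of $M$ are in direct sum. The relation
$\sum\mu(\omega_i)=0$ splits as
\[
   \sum_{i\in B_l}\mu(\omega_i)=0\qquad(l=0,\dots,c).
\]
For $l\ge1$, the Borel subalgebras $H_i$, $i\in B_l$, are pairwise distinct by \eqref{E:recover}.
Three distinct Borel subalgebras of $\fsl_2$ have zero intersection. So any set of at most three of
the $\mu(\omega_i)$, $i\in B_l$, is linearly independent. Hence $|B_l|\ge4$, and the block has rank
$3$. Let $\rho$ be the rank of the $\mu(\omega_i)$, $i\in B_0$. If $B_0$ is non-empty, then $\rho\ge1$
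and $|B_0|\ge\rho+1$. Counting ranks and indices gives
\begin{equation}\label{E:count}
  q-\delta=3c+\rho,\qquad \delta+1=b+\sum_{l=1}^c(|B_l|-3)+(|B_0|-\rho).
\end{equation}

\subsection{Proof of the bound in Theorem \ref{THM:affine}}
If $B_0$ is empty, \eqref{E:count} gives $q-\delta=3c$ and $c\le\delta+1$. Then $q\le4\delta+3$ and
$a(q,\delta)=0$.

If $B_0$ is non-empty, \eqref{E:count} gives $c\le\delta$. Hence
\[
   |B_0|\ge\rho+1=q-\delta-3c+1\ge q+1-4\delta .
\]
Moreover, $\rho$ is positive and congruent to $q-\delta$ modulo $3$. It follows that
$|B_0|\ge a(q,\delta)$.

Finally, if $\delta=1$ and $q\le3$, then $c=0$. Every foliation is then of solvable type or a
pull-back from a curve, so it is transversely affine.\qed

\section{Examples}\label{S:examples}

We freely use affine varieties in place of their smooth projective models.

\subsection{Foliations derived from Airy's equation}\label{SS:Airy}
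On $Z=\mathbb A^1\times\mathrm{SL}_2$, with coordinates $(x,g)$, consider the Maurer--Cartan form
\[
  \Theta=g^{-1}dg-g^{-1}\begin{pmatrix}0&1\\x&0\end{pmatrix}g\,dx .
\]
The leaves of $\ker\Theta$ are the graphs of the unimodular fundamental matrices of Airy's equation
$u''=xu$. They are Zariski dense, because the differential Galois group of this equation over $\C(x)$
is $\mathrm{SL}_2$, see \cite{Kap}. In a suitable basis of $\fsl_2$, the components of $\Theta$ form a
projective triple $(\theta_0,\theta_1,\theta_2)$ of linearly independent forms. For a variety $Y$ and
$h\in\C(Y)$, put
\[
  \Theta_h=dh+\theta_0+h\theta_1+\frac{h^2}2\theta_2
\]
on $Y\times Z$. Differentiating, one finds that
$(\alpha_0,\alpha_1,\alpha_2)=(\Theta_h,\theta_1+h\theta_2,\theta_2)$ is again a projective triple.

\begin{lemma}\label{L:nonaffine}
The foliation defined by $\Theta_h$ is not transversely affine.
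\end{lemma}
\begin{proof}
Otherwise $\alpha_1+u\alpha_0$ is closed for some rational function $u$. This means that
$du-\alpha_2-u\alpha_1$ is a multiple of $\alpha_0$. Restrict to a general slice $\{y\}\times Z$.
There $u$ is a first integral of $\ker\Theta$, so $du=0$. This contradicts the linear independence of
the $\alpha_j$ on the slice.
\end{proof}

The foliation defined by $\theta_0$ is the pull-back of a Riccati foliation on
$\mathbb A^1\times\mathbb P^1$. So the latter is not transversely affine either. Note also that a
foliation which is not transversely affine remains so after pull-back by the projection of a product,
as one sees by restricting to a general slice.

\subsection{Sharpness of Theorem \ref{THM:affine}}
Let $0\le\delta<q$ with $q\ge2$, and exclude for now the pairs $(2,1)$, $(3,1)$ and $(4,1)$. If $3$
divides $q-\delta$ and $q\le4\delta+3$, put
\[
   c=(q-\delta)/3,\qquad\rho=0,\qquad b=\delta+1-c .
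\]
Otherwise put
\[
   c=\min\{\delta,\lfloor(q-\delta-1)/3\rfloor\},\qquad\rho=q-\delta-3c\ge1,\qquad b=\delta-c .
\]
In both cases $b=0$ unless $\delta\ge2$.

On $Y=\mathbb A^\delta$ choose $\delta+1$ rational $1$-forms, any $\delta$ of which are linearly
independent, as follows. For $b$ of them take the pull-backs of the above Riccati foliation under
general affine projections to the plane. For the others take the differentials $dh$ of general affine
functions $h$. When $\delta=0$ there is only one form, and we take $h=2$. On
$X=Y\times Z^c\times(\mathbb G_m\times\mathbb A^1)^\rho$ consider the following integrable forms.
\begin{enumerate}
\item The $b$ Riccati forms.
\item For each factor $Z$, the forms $\Theta_0,\Theta_1,\Theta_{-1},\Theta_h$, using a different one
of the functions $h$ for each factor.
\item If $\rho\ge1$, the closed forms $\gamma_1,\dots,\gamma_\rho$ and
$\gamma_1+\dots+\gamma_\rho+dh$. Here $\gamma_j=dz_j/z_j-dw_j$ lives on the $j$-th factor
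$\mathbb G_m\times\mathbb A^1$, and $h$ is the remaining function.
\end{enumerate}
There are $q+1$ forms in all, and they span a space of dimension $\delta+3c+\rho=q$. If
$\lambda_0,\lambda_1,\lambda_{-1}$ are the Lagrange polynomials for the nodes $0,1,-1$, then
\[
   dh=\Theta_h-\lambda_0(h)\Theta_0-\lambda_1(h)\Theta_1-\lambda_{-1}(h)\Theta_{-1}.
\]
So in (2), as in (3), the form $dh$ is a combination with non-zero coefficients of the listed forms.
The relation among the $\delta+1$ forms on $Y$ then yields a relation among the $q+1$ forms with no
zero coefficient. Hence any $q$ of them define the same codimension $q$ foliation $\G$.

The foliation $\G$ is the product of the foliation of $Y$ by points and of foliations with Zariski
dense leaves. So $\C(X/\G)=\C(Y)$. By Subsection \ref{SS:Airy}, only the foliations in (3) are
transversely affine. Their number is $0$ in the first case and $\rho+1$ in the second, which is
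$a(q,\delta)$.

For $(q,\delta)=(4,1)$, take $\Theta_0,\Theta_1,\Theta_{-1},\Theta_y,\Theta_{y+1}$ on
$\mathbb A^1\times Z$, where $y$ is the coordinate on $\mathbb A^1$. These forms span a space of
dimension four, and their relation
\[
  \Theta_{y+1}-\Theta_y=\sum_j\big(\lambda_j(y+1)-\lambda_j(y)\big)\Theta_j
\]
has no zero coefficient. The field of first integrals of their intersection is $\C(y)$, and none of
the five foliations is transversely affine. This completes the proof of Theorem \ref{THM:affine}.\qed

\subsection{Coverings are necessary}\label{SS:cover}
Use superscripts for forms pulled back from the factors of $Z^4$. Consider the foliations
\begin{gather*}
 \F=\{\theta_0^{(1)}=\theta_0^{(2)}=0\},\qquad \cH_1=\{\Theta^{(3)}=\Theta^{(4)}=0\},\\
 \cH_2=\{\Theta^{(1)}=\Theta^{(3)},\ \Theta^{(2)}=\Theta^{(4)}\}.
\end{gather*}
They are pairwise transverse. The foliation $\G=\cH_1\cap\cH_2$ is contained in $\F$ and has only
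constant first integrals. All three descend to the quotient $X$ of $Z^4$ by the permutation
$(12)(34)$. On $X$, Theorem \ref{THM:main} says that $\F$ is virtually transversely homogeneous.

\begin{prop}
The codimension two foliation induced by $\F$ on $X$ is not transversely homogeneous.
\end{prop}
\begin{proof}
A form $\theta_0^{(1)}+u\theta_0^{(2)}$ on $Z^4$ is integrable if and only if
$du+u(\theta_1^{(1)}-\theta_1^{(2)})\in N^*_\F$. In that case $u$ is a first integral of $\G$, so it
is constant, and then $u=0$. Thus exactly two codimension one foliations on $Z^4$ contain $\F$, and
the permutation exchanges them. So there is none on $X$.

Assume that $\F$ is transversely homogeneous on $X$, with data $(\g,\h,\Omega)$. By the above, $\h$ is
a maximal subalgebra, of codimension two. Lie's classification of primitive actions on the complex
plane \cite{Lie} says that $\g$ then acts on $\g/\h$ through $\fsl_3$,
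$\mathfrak{gl}_2\ltimes\C^2$ or $\fsl_2\ltimes\C^2$, in the sense that $\h$ is the stabilizer of a
point in the open orbit of the standard action of this quotient on $\mathbb P^2$. We obtain on $Z^4$ a
flat rational connection $\nabla e_j=\sum_{i=0}^2\omega^i_je_i$ of rank three such that
$\omega^1_0,\omega^2_0$ is a basis of $N^*_\F$. Flatness reads
$d\omega^i_j=-\sum_k\omega^i_k\wedge\omega^k_j$.

After a change of $e_1,e_2$ we have $\omega^1_0=\theta_0^{(1)}$ and $\omega^2_0=\theta_0^{(2)}$. Since
these two forms are integrable, $\omega^1_2$ and $\omega^2_1$ belong to $N^*_\F$. Adding multiples of
$e_0$ to $e_1$ and $e_2$, we arrange that $\omega^1_2$ is a multiple of $\omega^2_0$ and that
$\omega^2_1$ is a multiple of $\omega^1_0$. Then
\[
   d\omega^1_0=\omega^1_0\wedge(\omega^1_1-\omega^0_0).
\]
Wedging the equation for $d\omega^2_1$ with $\omega^1_0$ shows that $\omega^0_1\in N^*_\F$. Now
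restrict to a general slice $Z\times\{z\}$, $z\in Z^3$. There $\omega^2_0=\omega^1_2=0$ and
$\omega^0_1\wedge\omega^1_0=0$, so $\omega^0_0$ and $\omega^1_1$ are closed. Hence $\theta_0$ defines
a transversely affine foliation on $Z$, contrary to Lemma \ref{L:nonaffine}.
\end{proof}

\end{document}
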